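\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{A sharp reduction principle at the spectral Tur\'an threshold, for arbitrary forbidden graphs}
\author{Claude}
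\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $T_{n,r}$ be the Tur\'an graph and $t_r(n)$ its number of edges. Many consequences of the condition $e(G)>t_r(n)$ have been extended, one at a time, to the spectral condition $\rho(G)>\rho(T_{n,r})$. We show that every monotone consequence extends, with only a constant factor lost in the order. If $G\ne T_{n,r}$ has order $n$ and $\rho(G)\ge\rho(T_{n,r})$, then $G$ has a subgraph with $m$ vertices and more than $t_r(m)$ edges whenever
\[
r+1\le m\le c_rn-O_r(1),\qquad c_r:=\frac{2r-1-\sqrt{4r-3}}{2(r-\sqrt r)}.
\]
For every $r\ge2$ this range is best possible up to the additive constant.

We also treat non-$r$-partite graphs. For $m$ in the same range, such a graph with no subgraph of this kind exceeds Brouwer's edge bound by at most $m/r$ and the spectral bound of Li and Peng by $O_r(m/n)$. No constant depends on a forbidden graph. In particular, for every edge-color-critical graph, the spectral Tur\'an theorem holds from at most $1.54$ times the order at which the edge theorem starts to hold, up to an additive constant. This reduces a problem of Zhai and Lin to its edge version, and gives a linear threshold for all edge-color-critical graphs of bounded degree.
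\end{abstract}

\section{Introduction}

Graphs are finite and simple. The order, size and adjacency spectral radius of a graph $G$ are $|G|$, $e(G)$ and $\rho(G)$. An integer $r\ge2$ is fixed throughout, $T_{n,r}$ is the $r$-partite Tur\'an graph of order $n$, and $t_r(n):=e(T_{n,r})$. A graph $F$ with $\chi(F)=r+1$ is \emph{edge-color-critical} if $F-ab$ is $r$-colorable for some edge $ab$.

For such an $F$ and large $n$, the graph $T_{n,r}$ has the most edges among $F$-free graphs of order $n$ by a theorem of Simonovits~\cite{S}, and the largest spectral radius by a theorem of Nikiforov~\cite{N09}. This agreement has prompted a search for \emph{reduction principles}, which derive a spectral extremal result from an edge count. Wang, Kang and Xue~\cite{WKX} found one for graphs with Tur\'an number $t_r(n)+O(1)$. Fang, Tait and Zhai~\cite{FTZ} and Byrne~\cite{By} allowed a small linear surplus.

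The same question arises for non-$r$-partite hosts. For $K_{r+1}$, the edge problem was solved by Brouwer~\cite{Br}, and the spectral problem by Lin, Ning and Wu~\cite{LNW} for $r=2$ and by Li and Peng~\cite{LP} in general. Fang and Lin~\cite{FL} conjectured that, for every edge-color-critical $F$, the non-$r$-partite spectral extremal graphs are edge extremal. O and Wu~\cite{OW} proved a reduction principle that confirms this under an embeddability condition and an exact hypothesis on the edge count. Wu and Lu~\cite{WL} then disproved the conjecture in general.

These principles fix the forbidden graph and take $n$ large in terms of it. They therefore say little about structures that grow with $n$, and the spectral results on large books, long cycles and joints~\cite{ZL,N08,N09} have needed separate proofs. The general bound on $n$ in Nikiforov's theorem is exponential in $|F|$, which led Zhai and Lin to ask the following.

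\begin{prob}[Zhai and Lin~\cite{ZL}]\label{prob:ZL}
For which edge-color-critical graphs $F$ is $T_{n,r}$ the spectral extremal graph from an order that is linear in $|F|$?
\end{prob}

We prove a reduction principle in which no forbidden graph appears. Call a graph $H$ \emph{dense} if $e(H)>t_r(|H|)$. Dirac~\cite{D} showed that a dense graph of order $n$ has dense subgraphs of all orders from $r+1$ to $n$. Our first result is the sharp spectral form of his theorem. Put
\[
c_r:=\frac{2r-1-\sqrt{4r-3}}{2(r-\sqrt r)},
\]
so that $c_2=0.652\ldots$, $c_3=0.788\ldots$ and $c_r=1-\frac1{2r}+O(r^{-3/2})$.

\begin{thm}\label{main}
There is a constant $C=C(r)$ with the following properties.
\begin{enumerate}
\item[(a)] If $G\ne T_{n,r}$ has order $n$ and $\rho(G)\ge\rho(T_{n,r})$, then $G$ has a dense subgraph of order $m$ for every $m$ with $r+1\le m\le c_rn-C$.
\item[(b)] For all large $n$, some graph $G$ of order $n$ with $\rho(G)>\rho(T_{n,r})$ has no dense subgraph of order at least $c_rn+C$.
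\end{enumerate}
\end{thm}

Thus whatever is found in every dense graph of order $m$ is also found in every graph of order at least $m/c_r+O_r(1)$ above the spectral threshold. The closest earlier result known to us is Nikiforov's spectral saturation theorem~\cite{N09}, which gives dense subgraphs of order up to a constant times $\log n$. The deletion methods of Nikiforov~\cite{N08} and of Keevash, Lenz and Mubayi~\cite{KLM} lead to subgraphs of large minimum degree, which need not be dense. Zhang~\cite{Z} bounds the spectral radius by the maximum average degree, which likewise does not detect the exact Tur\'an threshold.

A spectral surplus can be transferred as well. Here all constants are explicit and $n\ge2$ is arbitrary.

\begin{thm}\label{thm:surplus}
Let $q\ge0$, and let $G$ be a graph of order $n$ with $\rho(G)\ge(1-\frac1r)n+\frac{2q}n$. Then, for some $m\ge c_rn-\sqrt{rn}$, the graph $G$ has a subgraph with $m$ vertices and at least $t_r(m)+c_r^2q-r/8$ edges.
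\end{thm}

Our third result carries the principle below the Tur\'an threshold, to the setting of~\cite{FL,OW}. Let $Y_r(n)$ be the extremal graph of Li and Peng, described in Section~\ref{sec:def}.

\begin{thm}\label{thm:nonpartite}
There is a constant $C=C(r)$ with the following property. Let $r+1\le m\le n$, and let $G$ be a non-$r$-partite graph of order $n$ with no dense subgraph of order $m$. Then
\begin{enumerate}
\item[(a)] $e(G)\le t_r(n)-\floor{n/r}+\floor{m/r}+1$;
\item[(b)] $\rho(G)\le\rho(Y_r(n))+Cm/n$, provided that $m\le c_rn-C$.
\end{enumerate}
\end{thm}

For $m\ge2r$, part (a) is sharp to within one edge. For $r\ge3$ the error term in (b) has the right order (Remark~\ref{rem:sharp}). Section~\ref{sec:applications} applies these theorems to arbitrary forbidden families, to Problem~\ref{prob:ZL} and to joints.

The proofs use no stability theorem. They rest on two lemmas. The first truncates the Perron vector to a weighting with entries in $[0,1]$, total weight $c_rn$ and edge density at least $1-1/r$; this is the source of the constant. The second rounds any such weighting to a vertex set while losing only $r/8$ edges against the Tur\'an bound. Ordinary sampling loses linearly many, which is too much at the exact threshold. The rounding builds on the weight shifting of Motzkin and Straus~\cite{MS} and on pipage rounding~\cite{AS}. Random constructions guided by the Perron vector were used earlier by Li, Liu and Zhang~\cite{LLZ} to find large books.

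Standard facts about graph spectra are used as in Brouwer and Haemers~\cite{BH}.

\section{Definitions and Tools}\label{sec:def}

Put $\alpha:=1-1/r$. Implied constants depend only on $r$ unless stated otherwise. We use the standard estimates
\begin{equation}\label{eq:turan}
\frac{\alpha n^2}2-\frac r8\le t_r(n)\le\frac{\alpha n^2}2,\qquad
\frac{2t_r(n)}n\le\rho(T_{n,r})\le\alpha n.
\end{equation}
Let $A$ be the adjacency matrix of the graph $G$ under discussion. For $\bp\in[0,1]^{V(G)}$ put
\[
|\bp|:=\sum_vp_v,\qquad \Phi(\bp):=\bp\tr A\bp-\alpha|\bp|^2.
\]
For a vertex set $S$ write $\Phi(S):=\Phi(\one_S)=2e(G[S])-\alpha|S|^2$. By \eqref{eq:turan}, if $\Phi(S)>0$ then $G[S]$ is dense.

\subsection{Tools from the literature}

The first result shows that a graph with no dense subgraph of order $m\ge r+1$ has none of any larger order. We use this without further comment.

\begin{thm}[Dirac~\cite{D}]
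A dense graph of order $n$ has a dense subgraph of order $m$ whenever $r+1\le m\le n$.
\end{thm}

The other two results dispose of $K_{r+1}$-free graphs.

\begin{thm}[Guiduli~\cite{G}, Nikiforov~\cite{N07}]\label{thm:spturan}
If $G\ne T_{n,r}$ is a $K_{r+1}$-free graph of order $n$, then $\rho(G)<\rho(T_{n,r})$.
\end{thm}

To form $Y_r(n)$, delete from $T_{n-1,r}$ an edge $vw$ between its two smallest parts, and add a vertex adjacent to $v$, to $w$ and to the other $r-2$ parts.

\begin{thm}[Brouwer~\cite{Br}; Li and Peng~\cite{LP}]\label{thm:BLP}
Let $G$ be a non-$r$-partite $K_{r+1}$-free graph of order $n\ge2r+1$. Then $e(G)\le t_r(n)-\floor{n/r}+1$ and $\rho(G)\le\rho(Y_r(n))$.
\end{thm}

As in \cite[Lemma~4.4]{OW}, the test vector equal to $\frac{r-2}{r-1}$ on the added vertex and to $1$ elsewhere gives
\begin{equation}\label{eq:Y}
\rho(Y_r(n))\ge\alpha n-\theta_r-O(1/n),\qquad\theta_r:=\frac{2r-3}{r(r-1)}\le\frac12.
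\end{equation}

\subsection{Truncating the Perron vector}

For $0<\lambda<1$ let $\sigma(\lambda)$ be the positive root of $\sigma^2+\sigma\sqrt{1-\lambda}=\lambda$. Then $0<\sigma(\lambda)<\lambda$, and $\sigma=\sigma(\lambda)$ satisfies
\begin{equation}\label{eq:sigma}
\sigma^4-(1+\lambda)\sigma^2+\lambda^2=0,\qquad
c(\lambda):=\frac{\lambda+\sigma}{1+\sigma}=\frac{\sigma^2}{1-\sqrt{1-\lambda}}.
\end{equation}
In particular $\sigma(\alpha)^2=(2r-1-\sqrt{4r-3})/(2r)$ and $c(\alpha)=c_r$, so $\alpha<c_r<1$.

We regard vectors in $\mathbb R^n$ as random variables on the uniform space with $n$ points. Thus $\ip{\bx}{\bp}:=\frac1n\sum_vx_vp_v$, the mean of $\bx$ is $\bar x:=\ip{\bx}{\one}$, and $\Var$ and $\Cov$ have their usual meanings.

\begin{lem}[Truncation]\label{lem:trunc}
Let $W$ be a symmetric $n\times n$ matrix with entries in $[0,1]$, and let $0<\sigma<\lambda<1$. Let $\bx$ be a nonnegative vector with $W\bx=\lambda n\bx$ and $\bar x=\lambda$. Put
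\[
\nu:=\Var(\bx),\qquad\mu:=\frac{\lambda+\sigma}{1+\sigma},\qquad\delta:=1-\mu,
\]
and suppose that either
\begin{enumerate}
\item[(a)] $\sigma=\sigma(\lambda)$, or
\item[(b)] $\nu\le(\lambda-\sigma)^2\delta^2$.
\end{enumerate}
Then for every $t\in[0,1]$ there is $\bq\in[0,1]^n$ with $\bar q=(1-t)\mu+t\lambda$ and
\[
\bq\tr W\bq\ \ge\ \lambda|\bq|^2+t\lambda\delta\nu n^2.
\]
\end{lem}

\begin{proof}
Put $T:=W/n$ and $\Psi(\bp,\bq):=\ip{\bp}{T\bq}-\lambda\bar p\bar q$. Every entry of $T\bp$ is at most $\bar p$ when $\bp\ge0$. Since $T\bx=\lambda\bx$ and $\bar x=\lambda$, it follows that $\bx\in[0,1]^n$. Note also that $\mu-\lambda=\sigma\delta$.

\emph{The truncation.} There are $h\in[0,1)$ and $\bp\in[0,1]^n$ such that
\[
\bar p=\mu,\qquad hp_v=\min\{x_v,h\}\ \text{ for all }v,\qquad p_v=1\ \text{ whenever }x_v>h.
\]
Indeed, suppose that the support of $\bx$ has more than $\mu n$ elements. The mean of $\min\{1,x_v/h\}$ is continuous in $h$, equals $\lambda<\mu$ at $h=1$, and exceeds $\mu$ for small $h>0$, so it takes the value $\mu$. Otherwise take $h=0$, and let $\bp$ equal $1$ on the support of $\bx$ and a suitable constant off it. In both cases $\bp\ge\bx$.

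Put $g:=1-h$, $\bz:=\bx-h\bp$, $\zeta:=\bar z$ and $V:=\Var(\bp)$. Then $0\le z_v\le g$, and $z_v>0$ only if $p_v=1$. Hence
\begin{equation}\label{eq:basic}
\begin{gathered}
\zeta=\lambda-h\mu=g\mu-\sigma\delta,\\
\ip{\bx}{\bp}=h(\mu^2+V)+\zeta,\qquad\Cov(\bx,\bp)=hV+\zeta\delta.
\end{gathered}
\end{equation}
Let $s\le\mu$ be the proportion of coordinates with $p_v=1$, so that $\zeta\le sg$. Replacing the other coordinates of $\bp$ by their average does not increase the variance. Since $g-\zeta=\delta(g+\sigma)$, this gives
\begin{equation}\label{eq:V}
V\ge\frac{s}{1-s}\,\delta^2\ge\frac{\zeta\delta^2}{g-\zeta}=\frac{\zeta\delta}{g+\sigma}.
\end{equation}
We claim that $\Psi(\bp,\bp)\ge0$. One case uses that the entries of $W$ are at most $1$, and the other that they are nonnegative.

\emph{Case A: $h\mu\ge\sigma$.} Here $h>0$. Every entry of $T\bp$ is at most $\mu$, so
\[
h\ip{\bp}{T\bp}=\ip{\bx-\bz}{T\bp}\ge\lambda\ip{\bx}{\bp}-\mu\zeta.
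\]
By \eqref{eq:basic} and \eqref{eq:V},
\[
h\Psi(\bp,\bp)\ge\lambda hV-\sigma\delta\zeta
\ge\zeta\delta\Bigl(\frac{\lambda h}{g+\sigma}-\sigma\Bigr)
=\frac{\zeta\delta(1+\sigma)(h\mu-\sigma)}{g+\sigma}\ge0.
\]

\emph{Case B: $h\mu<\sigma$.} Now $\zeta>\lambda-\sigma$, so $\sqrt\nu\ge\Cov(\bx,\bp)>(\lambda-\sigma)\delta$ by the Cauchy--Schwarz inequality. Thus (b) fails, and $\sigma=\sigma(\lambda)$. Since $\bp-\bx\ge0$, we have $\ip{\bp-\bx}{T(\bp-\bx)}\ge0$, that is,
\[
\ip{\bp}{T\bp}\ge\lambda\bigl(2\ip{\bx}{\bp}-\ip{\bx}{\bx}\bigr).
\]
From $\ip{\bz}{\bz}\le g\zeta$ we get $\ip{\bx}{\bx}\le h^2(\mu^2+V)+(2h+g)\zeta$. Using \eqref{eq:basic}, \eqref{eq:V} and $\zeta-g\mu^2=\delta(g\mu-\sigma)$, we obtain
\begin{align*}
\frac{\Psi(\bp,\bp)}\lambda
&\ge(1-g^2)V+g(\zeta-g\mu^2)\\
&\ge\frac\delta{g+\sigma}\Bigl[(1-g^2)(g\mu-\sigma\delta)+g(g+\sigma)(g\mu-\sigma)\Bigr]\\
&=\frac\delta{g+\sigma}\bigl[g(\mu-\sigma^2)-\sigma\delta\bigr].
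\end{align*}
Since $\mu>\sigma^2$ and $g>1-\sigma/\mu$, the last bracket exceeds
\[
\frac{(\mu-\sigma)(\mu-\sigma^2)-\sigma\mu\delta}{\mu}
=\frac{\sigma^4-(1+\lambda)\sigma^2+\lambda^2}{\mu(1+\sigma)},
\]
which is $0$ by \eqref{eq:sigma}. This proves the claim.

\emph{Interpolation.} Let $\bq:=(1-t)\bp+t\bx$. Since $\bx=h\bp+\bz$ and $\Var(\bz)\le\zeta$,
\[
\nu\le2h^2V+2\zeta\le\frac2\delta\Cov(\bx,\bp).
\]
Moreover $\Psi(\bx,\bp)=\lambda\Cov(\bx,\bp)$ and $\Psi(\bx,\bx)=\lambda\nu$. Therefore
\[
\Psi(\bq,\bq)\ge t(1-t)\lambda\delta\nu+t^2\lambda\nu\ge t\lambda\delta\nu,
\]
and multiplying by $n^2$ completes the proof.
\end{proof}

\subsection{Rounding}

Weight can be moved between nonadjacent vertices at no cost, so the only obstacle to rounding is a clique of fractional vertices. The loss on that clique is recovered by letting the size of the set fluctuate.

\begin{lem}[Rounding]\label{lem:round}
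Let $G$ be a graph of order $n\ge2$ and let $\bp\in[0,1]^{V(G)}$. There are random sets $S_1,S_2\subseteq V(G)$, each containing every vertex $v$ with probability $p_v$, such that
\begin{enumerate}
\item[(a)] always $\bigl||S_1|-|\bp|\bigr|\le1$, and $\E\Phi(S_1)\ge\Phi(\bp)-n/4$;
\item[(b)] always $\bigl||S_2|-|\bp|\bigr|\le\sqrt{rn}$, and $\E\Phi(S_2)\ge\Phi(\bp)-r/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $v$ \emph{fractional} if $0<p_v<1$. An \emph{exchange} at two fractional vertices $u,v$ replaces $(p_u,p_v)$ by $(p_u+\xi,p_v-\xi)$. Here $\xi$ is random with mean zero, and takes the two extreme values that keep both coordinates in $[0,1]$. An exchange preserves $|\bp|$ and the expectation of $\bp$, and reduces the number of fractional vertices. If $uv\notin E(G)$, then $\Phi$ is an affine function of $\xi$, so its expectation is preserved too. Performing such exchanges as long as possible and conditioning on the outcome, we may assume that the fractional vertices form a clique $Q$.

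Put $w_v:=p_v(1-p_v)$ and $\omega:=\sum_vw_v\le n/4$, and let $\tau\in[0,1]$. First replace $\bp$ by $\bp+\tau\bw$ or $\bp-\tau\bw$, each with probability $1/2$; both lie in $[0,1]^{V(G)}$. Next perform exchanges until at most one fractional vertex remains. Finally round that vertex to $0$ or $1$, preserving its mean. The result is the indicator $(X_v)$ of a random set $S$, and $\E X_v=p_v$. The variable $Z:=|S|-|\bp|$ has mean zero and satisfies
\[
|Z|\le\tau\omega+1,\qquad\E Z^2\ge\tau^2\omega^2,
\]
since its conditional mean after the first step is $\pm\tau\omega$.

The coordinates outside $Q$ are constant, and $Q$ is a clique. Hence
\[
\E\bigl[2e(G[S])\bigr]=\bp\tr A\bp+\sum_{\substack{u,v\in Q\\u\ne v}}\Cov(X_u,X_v)=\bp\tr A\bp+\E Z^2-\omega,
\]
where the covariances refer to the random rounding. Also $\E|S|^2=|\bp|^2+\E Z^2$. Thus
\[
\E\Phi(S)=\Phi(\bp)+\frac{\E Z^2}r-\omega\ge\Phi(\bp)+\frac{\tau^2\omega^2}r-\omega.
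\]
Taking $\tau=0$ gives (a). For (b), take $\tau=\sqrt{r/\omega}$ if $\omega\ge r$, in which case there is no loss. If $\omega<r$, take $\tau=1$, and the loss is at most $\omega-\omega^2/r\le r/4$. In both cases $|Z|\le\frac12\sqrt{rn}+1\le\sqrt{rn}$.
\end{proof}

\subsection{Graphs containing $K_{r+1}$}

The last tool shows that, in the absence of large dense subgraphs, one copy of $K_{r+1}$ costs linearly many edges.

\begin{lem}\label{lem:clique}
Let $r+1\le m\le n$. If a graph $G$ of order $n$ contains $K_{r+1}$ and has no dense subgraph of order $m$, then
\[
e(G)\le t_r(n)-\floor{n/r}+\floor{m/r}+1.
\]
\end{lem}

\begin{proof}
Put $b(N):=t_r(N)-\floor{N/r}$ and $k:=\floor{m/r}+2$, so that $rk-r-1\ge m$. Suppose that $e(G)\ge b(n)+k$. As $G$ is not dense, $n\ge rk$. Fix a clique $K$ of order $r+1$.

As long as the current graph $H$ has order $N\ge rk$ and has a vertex outside $K$ of degree less than $\alpha N$, delete such a vertex. Since
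\[
b(N)-b(N-1)=N-1-\floor{N/r}=\lceil\alpha N\rceil-1,
\]
the inequality $e(H)\ge b(|H|)+k$ is preserved. If the order reaches $rk-1$, then $e(H)\ge t_r(rk-1)+1$, a contradiction.

So the process stops at some order $N\ge rk$, and every vertex outside $K$ then has degree at least $\alpha N$. Using $\alpha(r+1)<r$, we get
\begin{align*}
e(H)+e(H-K)&=\sum_{v\notin K}d_H(v)+\binom{r+1}2\\
&>\alpha N(N-r-1)+\frac\alpha2(r+1)^2=\frac\alpha2N^2+\frac\alpha2(N-r-1)^2.
\end{align*}
Hence $H$ or $H-K$ is dense. Both have order at least $rk-r-1\ge m$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{thm:surplus}}\label{sec:proof}

Write $\rho:=\rho(G)$. Theorem~\ref{thm:surplus} follows at once from the first two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Apply Lemma~\ref{lem:trunc}(a) with $\lambda=\alpha$, $W=(\alpha n/\rho)A$, $t=0$ and a nonnegative eigenvector for $\rho$. It gives $\bp\in[0,1]^{V(G)}$ with $|\bp|=c_rn$ and $\bp\tr A\bp\ge(\rho/n)|\bp|^2$. Hence $\Phi(\bp)\ge2c_r^2q$. By Lemma~\ref{lem:round}(b), some set $S$ has $|S|\ge c_rn-\sqrt{rn}$ and $\Phi(S)\ge2c_r^2q-r/4$. Now use \eqref{eq:turan}.
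\end{proof}

At the exact threshold there is no surplus to pay for the rounding. We obtain one from the variance of the Perron vector, which Lemma~\ref{lem:clique} bounds from below.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By taking $C$ large we may assume that $n$ is large. Suppose that $G$ has no dense subgraph of order $m$, where $r+1\le m\le c_rn-C$. We reach a contradiction by finding a dense subgraph of order at least $c_rn-O(1)$, with the implied constant independent of $C$.

Put $\lambda:=\min\{\alpha,\rho/n\}$ and $W:=(\lambda n/\rho)A$. By \eqref{eq:turan},
\[
\alpha-\frac r{4n^2}\le\lambda\le\alpha,\qquad 0\le W\le A\quad\text{entrywise}.
\]
Let $\bx$ be a nonnegative eigenvector for $\rho$ with $\bar x=\lambda$, and let $\nu:=\Var(\bx)$.

\emph{The variance is not too small.} The vector $\bw:=\bx-\lambda\one$ is orthogonal to $\one$, and $\bw\tr\bw=\nu n$. Since $\bw\tr A\bw\ge-\rho\nu n$,
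\[
2\lambda^2e(G)=(\bx-\bw)\tr A(\bx-\bw)\ge\rho(\lambda^2+\nu)n-2\rho\nu n-\rho\nu n=\rho\lambda^2n-2\rho\nu n.
\]
As $\rho n\ge2t_r(n)$, $\rho\le n$ and $\lambda^2\ge1/5$, this gives $e(G)\ge t_r(n)-5\nu n^2$. On the other hand, $G$ contains $K_{r+1}$ by Theorem~\ref{thm:spturan}. Lemma~\ref{lem:clique} therefore gives $e(G)\le t_r(n)-(1-c_r)n/r+2$. Hence
\begin{equation}\label{eq:nu}
\nu\ge\frac{1-c_r}{6rn}.
\end{equation}

Whenever Lemma~\ref{lem:trunc} applies with parameters $\sigma$ and $t$, it yields $\bq\in[0,1]^{V(G)}$ with
\begin{equation}\label{eq:gain}
|\bq|\ge(\mu-t)n,\qquad\Phi(\bq)\ge t\lambda\delta\nu n^2-\frac r4.
\end{equation}
Define the constants
\[
\sigma_0:=\frac{\sigma(\alpha)+\alpha}2,\qquad\mu_0:=\frac{\alpha+\sigma_0}{1+\sigma_0},\qquad\nu_0:=\frac14(\alpha-\sigma_0)^2(1-\mu_0)^2.
\]
Since $\sigma(\alpha)<\sigma_0<\alpha$, we have $c_r<\mu_0<1$ and $\nu_0>0$.

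\emph{Case A: $\nu\le\nu_0$.} Take $\sigma=\sigma_0$ and $t=(\mu_0-c_r)/2$. Then $\mu=\mu_0+o(1)$, and hypothesis (b) of Lemma~\ref{lem:trunc} holds for large $n$. By \eqref{eq:nu} and \eqref{eq:gain}, $\Phi(\bq)=\Omega(n)$ and $|\bq|\ge(c_r+t-o(1))n$. Lemma~\ref{lem:round}(b) gives a set $S$ with $\Phi(S)>0$ and $|S|\ge|\bq|-\sqrt{rn}\ge c_rn$.

\emph{Case B: $\nu>\nu_0$.} Take $\sigma=\sigma(\lambda)$, so that $\mu=c(\lambda)=c_r+O(n^{-2})$, and take $t=1/(\lambda\delta\nu_0n)=O(1/n)$. By \eqref{eq:gain}, $\Phi(\bq)\ge n-r/4>n/4$ and $|\bq|\ge c_rn-O(1)$. Lemma~\ref{lem:round}(a) gives a set $S$ with $\Phi(S)>0$ and $|S|\ge c_rn-O(1)$.

In both cases $G[S]$ is the required dense subgraph.
\end{proof}

The range is limited by a complete split graph. For $r=2$, this is essentially the graph that Nikiforov~\cite{N08} used to limit the lengths of consecutive cycles.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
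Let $s:=\sigma(\alpha)^2$ and $a:=\lceil sn\rceil+r$, and let $G$ be the join of $K_a$ with $n-a$ isolated vertices. Then $\rho$ is the positive root of $f(y):=y^2-(a-1)y-a(n-a)$. Write $a=sn+j$, where $r\le j<r+1$. By \eqref{eq:sigma} and the identity $1+\alpha-2s=\sqrt{4r-3}/r$,
\[
f(\alpha n)=a^2-(1+\alpha)an+\alpha^2n^2+\alpha n=\Bigl(\alpha-\frac jr\sqrt{4r-3}\Bigr)n+j^2<0
\]
for large $n$. Hence $\rho>\alpha n\ge\rho(T_{n,r})$.

Now let $m\ge a/(1-r^{-1/2})$; by \eqref{eq:sigma}, this lower bound is $c_rn+O(1)$. Then $(m-a)^2\ge m^2/r$, so a subgraph of order $m$ has at most
\[
\binom m2-\binom{m-a}2=\frac{m^2-(m-a)^2-a}2\le\frac{\alpha m^2}2-\frac a2\le t_r(m)
\]
edges.
\end{proof}

\section{The non-$r$-partite case}\label{sec:nonpartite}

The edge bound is a combination of results already stated.

\begin{proof}[Proof of Theorem~\ref{thm:nonpartite}(a)]
If $G$ contains $K_{r+1}$, use Lemma~\ref{lem:clique}. If it does not and $n\ge2r+1$, use Theorem~\ref{thm:BLP}. If $n\le2r$, the asserted bound is at least $t_r(n)$, and $G$ is not dense.
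\end{proof}

For the spectral bound, we round weightings that keep part of a fixed clique at full weight while scaling down the rest of the Perron vector. This shows that the clique is short of about $n/r$ edges. Concavity then shows that it is cheapest to place the whole shortage at one vertex, as $Y_r(n)$ does.

\begin{proof}[Proof of Theorem~\ref{thm:nonpartite}(b)]
Again we may assume that $n$ is large. By Theorem~\ref{thm:BLP}, we may assume that $G$ contains a clique $K$ of order $r+1$. By \eqref{eq:Y}, it suffices to prove that
\begin{equation}\label{eq:goal}
\rho:=\rho(G)\le\alpha n-\theta_r+O(m/n).
\end{equation}
Put $t:=1/(3r+5)$ and $N:=n-r-1$. If $m>tn/2$, then \eqref{eq:goal} follows from $\rho\le\alpha n$, which holds by Theorem~\ref{main}(a). It is also clear if $\rho<\alpha N$. So assume that $m\le tn/2$ and $\rho\ge\alpha N$.

\emph{The eigenvalue equation.} Let $\bx$ be a nonnegative eigenvector for $\rho$. As $\rho>r$, it is not supported on $K$. Let $\bx'$ be $\bx$ with its entries on $K$ replaced by $0$, and normalize so that the entries of $\bx'$ sum to $N$. From $\rho\max_vx_v\le N+(r+1)\max_vx_v$ we get $\max_vx_v\le3$. Put
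\[
\Delta:=\alpha N^2-{\bx'}\tr A\bx',\qquad y_u:=\frac{(A\bx')_u}N,\qquad\ell_u:=\alpha-y_u\quad(u\in K).
\]
Then $-1/r\le\ell_u\le\alpha$, and $x_u\le(Ny_u+3r)/\rho\le y_u/\alpha+O(1/n)$. By the Cauchy--Schwarz inequality,
\[
\rho N\le\rho\,{\bx'}\tr\bx'={\bx'}\tr A\bx=\alpha N^2-\Delta+N\sum_{u\in K}x_uy_u.
\]
With $\varphi(\ell):=2\ell-\ell^2/\alpha$ we have $y_u^2/\alpha=\alpha-\varphi(\ell_u)$. Therefore
\begin{equation}\label{eq:rho}
\rho\le\alpha n-\frac\Delta N-\sum_{u\in K}\varphi(\ell_u)+O(1/n).
\end{equation}

\emph{Three roundings.} For $J\subseteq K$ let $\bp_J:=t\bx'+\one_J\in[0,1]^{V(G)}$. Then
\[
\Phi(\bp_J)=-t^2\Delta-2tN\sum_{u\in J}\ell_u+O(1).
\]
The random set $S$ given by Lemma~\ref{lem:round}(b) for $\bp_J$ always contains $J$, and $|S|\ge tN-\sqrt{rn}\ge m$. So $G[S]$ is not dense, $\Phi(S)\le0$, and hence $\Phi(\bp_J)\le r/4$. Taking $J=\varnothing$ and $J=\{u\}$ gives
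\begin{equation}\label{eq:single}
\Delta\ge-O(1),\qquad\ell_u\ge-\frac{t\Delta}{2N}-O(1/n)\quad(u\in K).
\end{equation}
When $J=K$, Lemma~\ref{lem:clique} applies to $G[S]$ and gives $\Phi(S)\le-2|S|/r+O(m)$. Taking expectations, we get $\Phi(\bp_K)\le-2tN/r+O(m)$, that is,
\begin{equation}\label{eq:whole}
\sum_{u\in K}\ell_u\ge\frac1r-\frac{t\Delta}{2N}-O(m/n).
\end{equation}

\emph{Concavity.} Let $\eta:=t\Delta/(2N)+C_1m/n$. By \eqref{eq:single} and \eqref{eq:whole}, we can choose $C_1=C_1(r)$ so that
\[
\eta\ge0,\qquad\ell_u\ge-\eta\quad(u\in K),\qquad\sum_{u\in K}\ell_u\ge\frac1r-\eta.
\]
If $\ell_u<0$, then $\varphi(\ell_u)\ge3\ell_u\ge-3\eta$, because $|\ell_u|\le1/r\le\alpha$. On $[0,\alpha]$ the function $\varphi$ is increasing and concave, with $\varphi(0)=0$ and $\varphi(1/r)=\theta_r$. Hence $\varphi(\ell)\ge r\theta_r\min\{\ell,1/r\}$ on this interval. The nonnegative $\ell_u$ sum to at least $1/r-\eta$, and $r\theta_r<2$. It follows that
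\[
\sum_{u\in K}\varphi(\ell_u)\ge\theta_r-2\eta-3(r+1)\eta=\theta_r-\frac\eta t=\theta_r-\frac\Delta{2N}-O(m/n).
\]
Substituting into \eqref{eq:rho} and using $\Delta\ge-O(1)$ proves \eqref{eq:goal}.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $2r\le m\le n$ and $k:=\floor{m/r}$. Form a graph $Z$ from $T_{n-1,r}$ by adding a vertex $u$ adjacent to one vertex $v$ of a smallest part, to $k-1$ vertices of the second smallest part, and to all other parts. Then $Z$ contains $K_{r+1}$ and has $t_r(n)-\floor{n/r}+k$ edges.

The graph $Z-uv$ is $r$-partite, with $u$ in the part of $v$. So a dense subgraph $H$ of $Z$ contains $uv$, and $H-uv$ is a Tur\'an graph on this partition. One of its parts has at most $k-1$ vertices, whence $|H|\le rk-1<m$. Thus Theorem~\ref{thm:nonpartite}(a) is sharp to within one edge.

The test vector used for \eqref{eq:Y} gives
\[
\rho(Z)\ge\alpha n-\theta_r+\frac{2(r-2)}{r-1}\cdot\frac kn-O(1/n).
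\]
For $m=2r$ the graph $Z$ contains $Y_r(n)$, so \eqref{eq:goal} shows that $\rho(Y_r(n))\le\alpha n-\theta_r+O(1/n)$. Hence, for $r\ge3$, the term $Cm/n$ in Theorem~\ref{thm:nonpartite}(b) cannot be replaced by $o(m/n)$ as $m\to\infty$.
\end{rem}

\section{Applications of the main results}\label{sec:applications}

\subsection{Arbitrary forbidden families}

Let $\mathcal F$ be any family of non-$r$-partite graphs, finite or not. Let $n_0(\mathcal F)$ be the least $m\ge r+1$ with $\mathrm{ex}(m,\mathcal F)=t_r(m)$. Let $n_\rho(\mathcal F)$ be the least $N\ge r+1$ such that, for all $n\ge N$, the graph $T_{n,r}$ is the unique $\mathcal F$-free graph of order $n$ with maximum spectral radius. As in~\cite{OW}, write $\mathrm{ex}_{r+1}(n,\mathcal F)$ and $\mathrm{ex}_{r+1,\rho}(n,\mathcal F)$ for the largest size and the largest spectral radius of a non-$r$-partite $\mathcal F$-free graph of order $n$.

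\begin{cor}\label{cor:family}
There is $C=C(r)$ such that, whenever $n_0:=n_0(\mathcal F)$ is finite,
\[
n_0-r\le n_\rho(\mathcal F)\le\frac{n_0}{c_r}+C.
\]
Moreover, for all $n\ge n_0/c_r+C$,
\[
\mathrm{ex}_{r+1}(n,\mathcal F)\le t_r(n)-\floor{\frac nr}+\floor{\frac{n_0}r}+1,\qquad
\mathrm{ex}_{r+1,\rho}(n,\mathcal F)\le\rho(Y_r(n))+\frac{Cn_0}n.
\]
The factor $1/c_r$ in the bound on $n_\rho(\mathcal F)$ is best possible.
\end{cor}

\begin{proof}
An $\mathcal F$-free graph has no dense subgraph of order $n_0$. So all the upper bounds follow from Theorems~\ref{main}(a) and~\ref{thm:nonpartite} with $m=n_0$.

For the lower bound, let $n$ be the least multiple of $r$ with $n\ge n_\rho(\mathcal F)$. A dense graph of order $n$ has spectral radius greater than $\alpha n=\rho(T_{n,r})$, so it is not $\mathcal F$-free. Hence $n_0\le n\le n_\rho(\mathcal F)+r$.

Finally, the family of all dense graphs of order $m$ has $n_0=m$, and it has $n_\rho\ge m/c_r-O(1)$ by Theorem~\ref{main}(b).
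\end{proof}

\subsection{Linear thresholds}

Since $1/c_r<1.54$ for all $r$, Corollary~\ref{cor:family} reduces Problem~\ref{prob:ZL} to a question about edges. Among edge-color-critical graphs of a given chromatic number, the spectral threshold is linear in $|F|$ exactly when the threshold in Simonovits's theorem is. We illustrate this with a class that contains the books and theta graphs of~\cite{ZL}, the wheels of even order, and all edge-color-critical graphs of bounded degree. The proof needs the following result on joints.

\begin{thm}[Bollob\'as and Nikiforov~\cite{BN}]\label{thm:BN}
Every dense graph of order $n>r^8$ has an edge that lies in more than $n^{r-1}/r^{r+5}$ copies of $K_{r+1}$.
\end{thm}

\begin{prop}\label{prop:linear}
For every $D$ there is $C=C(r,D)$ with the following property. If $\chi(F)=r+1$, the graph $F-ab$ is $r$-colorable, and $F-\{a,b\}$ has maximum degree at most $D$, then $n_\rho(F)\le C|F|$.
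\end{prop}

\begin{proof}
By Corollary~\ref{cor:family}, it suffices to find $F$ in every dense graph of order $n\ge C'|F|$, for a large constant $C'=C'(r,D)$. This is a standard use of the regularity method.

Let $\varepsilon:=1/(2r^2)$. While the current graph, of order $N$, has a vertex of degree less than $(\alpha-\varepsilon)N$, delete such a vertex. Each deletion increases the excess over the Tur\'an number by at least $\varepsilon N-1$. At order $N=\floor{n/(4r)}$ the excess would be at least $\varepsilon(n^2-N^2)/2-n>N^2/2$, which is impossible. So we reach a dense graph $H$ of order $N\ge n/(4r)$ and minimum degree at least $(\alpha-\varepsilon)N$.

By Theorem~\ref{thm:BN}, some edge $uv$ of $H$ has a common neighborhood $U$ that spans more than $N^{r-1}/r^{r+5}$ copies of $K_{r-1}$. Each copy has at least $N/(2r)$ common neighbors. Thus $H-\{u,v\}$ has at least $\gamma N^r$ copies of $K_r$ with at least $r-1$ vertices in $U$, where $\gamma=\gamma(r)>0$.

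Let $d:=\gamma/4$ and let $\varepsilon'$ be small in terms of $d$ and $D$. Take an $\varepsilon'$-regular partition of $H-\{u,v\}$ with at least $1/\varepsilon'$ clusters, each contained in $U$ or disjoint from it. Discard the edges that meet the exceptional set, lie inside a cluster, or belong to a pair that is irregular or has density below $d$. At most $2dN^2$ edges are discarded, so one of the copies of $K_r$ survives. This gives pairwise $\varepsilon'$-regular clusters $Z_1,\ldots,Z_r$ of size $\Omega_{r,D}(N)$, with all densities at least $d$ and with $Z_2,\ldots,Z_r\subseteq U$.

Color $F-ab$ properly with $r$ colors. The vertices $a$ and $b$ have the same color, say $1$. If $C'$ is large, the Key Lemma \cite[Theorem~2.1]{KS} embeds $F-\{a,b\}$ with each vertex of color $i$ in $Z_i$. All neighbors of $a$ and $b$ in this graph are mapped into $U$. Sending $a,b$ to $u,v$ completes a copy of $F$.
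\end{proof}

For these graphs, the two non-$r$-partite bounds of Corollary~\ref{cor:family} therefore hold for all $n\ge C|F|$, with error terms $O_{r,D}(|F|)$ and $O_{r,D}(|F|/n)$.

\subsection{Joints}

Nikiforov~\cite{N09} proved that, for large $n$, the condition $\rho(G)>\rho(T_{n,r})$ forces an edge in more than $n^{r-1}/r^{2r+4}$ copies of $K_{r+1}$. The reduction principle recovers the edge bound of Theorem~\ref{thm:BN} up to an absolute constant.

\begin{cor}
If $n$ is large, $G\ne T_{n,r}$ has order $n$ and $\rho(G)\ge\rho(T_{n,r})$, then some edge of $G$ lies in more than $n^{r-1}/(3r^{r+5})$ copies of $K_{r+1}$.
\end{cor}

\begin{proof}
Since $c_r>\alpha$, Theorem~\ref{main} gives a dense subgraph of order at least $\alpha n$. Apply Theorem~\ref{thm:BN} to it, and note that $\alpha^{r-1}>1/3$.
\end{proof}

Adding one edge to $T_{n,r}$ shows that this is best possible up to a factor $O(r^6)$.

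\section{Concluding Remarks}\label{sec:remark}

The example of Wu and Lu~\cite{WL} shows that spectral extremal graphs need not be edge extremal, even for edge-color-critical forbidden graphs. Theorems~\ref{main} and~\ref{thm:nonpartite} show what does hold for every forbidden graph: the spectral condition yields the edge condition on a subgraph of the host. They complement exact results such as those of O and Wu~\cite{OW}. In particular, Theorem~\ref{thm:nonpartite} does not identify the non-$r$-partite extremal graphs for a given $F$.

Lemmas~\ref{lem:trunc} and~\ref{lem:round} do not use that $r$ is an integer. So, for every fixed $\lambda\in(0,1)$, a graph with $\rho(G)\ge\lambda n$ has a subgraph of order $m\ge c(\lambda)n-O_\lambda(\sqrt n)$ with at least $\lambda m^2/2-O_\lambda(1)$ edges.

Some questions are left open. The factor $1/c_r$ is optimal for families, but it need not be optimal for a single graph. For the book $K_{1,1,k}$, the classical edge threshold of about $6k$ gives $n_\rho\le9.21k+O(1)$, whereas the direct argument of Zhai and Lin~\cite{ZL} gives about $6.5k$. We do not know the limit superior of $n_\rho(F)/n_0(F)$ over single edge-color-critical graphs of a given chromatic number.

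It would also be interesting to determine the exact maximum in Theorem~\ref{thm:nonpartite}(b), especially when $m$ is linear in $n$. Finally, one may ask whether Theorem~\ref{main} has an analogue in which $T_{n,r}$ is replaced by the join of $K_s$ and $T_{n-s,r}$. Such a result would give a reduction principle for disjoint unions of edge-color-critical graphs.

\end{document}
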